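# Warped products of RCD spaces: general bases, noncompact fibres, and the exact curvature condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketterer proved the RCD condition for $N$-warped products with a one-dimensional base and a compact fibre. We remove both restrictions: base and fibre may be arbitrary finite-dimensional RCD spaces. For noncollapsed bases and $N>1$ we give a necessary and sufficient condition, which is new even over an interval. We deduce Ketterer's 2013 conjecture on Alexandrov bases for all RCD fibres, and his 2025 conjecture on the dimension of the fibre.

## 1. Introduction

Metric measure spaces are assumed proper and geodesic, with more than one point and a Radon measure of full support. All dimension parameters are finite.

Let $(B,\mathsf d_B,m_B)$ and $(F,\mathsf d_F,m_F)$ be such spaces, let $N\ge1$, and let $f:B\to[0,\infty)$ be locally Lipschitz. Put
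$$\Omega=\{f>0\},\qquad Z=\{f=0\},\qquad \nu=f^Nm_B .$$
We assume that $\Omega$ is dense, that is, $\nu$ has full support. A Lipschitz curve $(\alpha,\beta)$ in $B\times F$ is given the length $\int(|\dot\alpha|^2+f(\alpha)^2|\dot\beta|^2)^{1/2}$. The *$N$-warped product* $X=B\times_f^NF$ is the resulting quotient length space, with the measure $m=\nu\otimes m_F$.

We call $f$ *$K$-concave* if $(f\circ\gamma)''+Kf\circ\gamma\le0$ along all unit speed geodesics. If such an $f$ is not identically zero, then $\Omega$ is automatically dense.

The inequality $\Delta f\le h$ on $\Omega$ means that $-\int\langle\nabla f,\nabla\psi\rangle\,dm_B\le\int h\psi\,dm_B$ for all $0\le\psi\in\operatorname{Lip}_c(\Omega)$. On a manifold with boundary this includes the condition $\partial f/\partial n\ge0$ on $\partial B\cap\Omega$, for the outer normal $n$.

### Previous results

Alexander and Bishop [AB] treated lower sectional curvature bounds. For Ricci bounds, products are treated in [AGS2, AGS3, EKS], cones over manifolds in [BS], and cones over RCD spaces in [K2].

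Ketterer [K1] proved $\mathsf{CD}((N+d-1)K,N+d)$ for a smooth $d$-dimensional base of curvature $\ge K$, a smooth $K$-concave $f$, and a suitably curved Finsler fibre. He conjectured the same for Alexandrov bases and nonsmooth fibres [K1, Conjecture 3.15]. For one-dimensional bases and essentially nonbranching CD fibres, Calisti, Ketterer and Sämann [CKS] obtained the weaker measure contraction property.

The strongest RCD result we know of is [K3]. There $B$ is a one-dimensional manifold and $K_F=\operatorname{ess\,sup}(f'^2+Kf^2)$.

* Suppose $f$ is $K$-concave, $\partial f/\partial n\ge0$ on $\partial B\cap\Omega$, and $F$ is a **compact** $\mathsf{RCD}((N-1)K_F,N)$ space, with a diameter bound if $N=1$. Then $X$ is $\mathsf{RCD}(NK,N+1)$.
* These conditions on $f$ and on the curvature of $F$ are necessary if $K_F\ge0$. If $K_F<0$, the fibre is only shown to be $\mathsf{RCD}(NK_F,N+1)$, and it is conjectured that $N+1$ can be replaced by $N$.

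Higher-dimensional bases and noncompact fibres are left open in [K3].

### New results

For $\kappa\in\mathbb R$ and $d\ge1$ consider the following conditions.

**(a)** $(B,\mathsf d_B,\nu)$ is $\mathsf{RCD}(\kappa,N+d)$.

**(b)** For some $k\in\mathbb R$, the fibre $F$ is $\mathsf{RCD}(k,N)$ and
$$f\Delta f+(N-1)|\nabla f|^2+\kappa f^2\le k\quad\text{on }\Omega. \tag{1.1}$$

**(c)** If $Z\neq\emptyset$, then $F$ is compact.

**Theorem A.** *Let $(B,\mathsf d_B,\mathcal H^d)$ be $\mathsf{RCD}(K_B,d)$ for some $K_B$. Assume $N>1$ or $Z=\emptyset$. Then $X$ is $\mathsf{RCD}(\kappa,N+d)$ if and only if* (a), (b) *and* (c) *hold.*

No concavity of $f$ is assumed, and the value of $K_B$ plays no role. The next theorem allows any reference measure on $B$. We write $\lambda_1$ for the first positive eigenvalue of a compact fibre.

**Theorem B.** *Let $B$ be any $\mathsf{RCD}(K_B,d)$ space.*

(i) *Suppose that $f$ is $K$-concave, $\kappa\le K_B+NK$, and* (b), (c) *hold. If $N=1$ and $Z\ne\emptyset$, assume also*
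$$|\nabla f|^2\le\lambda_1+Cf^2\quad\text{a.e., for some }C\ge0. \tag{1.2}$$
*Then $X$ is $\mathsf{RCD}(\kappa,N+d)$.*

(ii) *Conversely, let $X$ be $\mathsf{RCD}(\kappa,N+d)$, with no concavity assumption on $f$. Let $e\le d$ be the essential dimension of $B$. Then* (a) *and* (c) *hold, and there is $k$ such that* (1.1) *holds and $F$ is $\mathsf{RCD}(k,N+d-e)$.*

**Corollary C.** *Let $B$ be $\mathsf{RCD}((d-1)K,d)$ and let $f$ be $K$-concave, with*
$$|\nabla f|^2+Kf^2\le K_F\ \text{ a.e.},\qquad \Delta f\le-dKf\ \text{ on }\Omega .$$
*Let $F$ be $\mathsf{RCD}((N-1)K_F,N)$, with $\operatorname{diam}F\le\pi/\sqrt{K_F}$ if $N=1$ and $K_F>0$. Then $X$ is $\mathsf{RCD}((N+d-1)K,N+d)$.*

*The hypothesis on $\Delta f$ is automatic in each of these cases:*

1. *$m_B=\mathcal H^d$ and $\partial B\subset Z$.*
2. *$B$ is a $d$-dimensional Alexandrov space of curvature $\ge K$, $m_B=\mathcal H^d$, and condition $(\dagger)$ of [AB] holds. That is, the space $B^\dagger$ obtained by gluing two copies of $B$ along $\overline{\partial B\cap\Omega}$ has curvature $\ge K$, and the even extension of $f$ is $K$-concave.*

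Case 2 proves the conjecture of [K1] for RCD fibres. For $d=1$ it is the main theorem of [K3] without compactness of $F$.

**Corollary D.** *Let $B$ be a one-dimensional Riemannian manifold, and assume $N>1$ or $Z=\emptyset$. Then $X$ is $\mathsf{RCD}(NK,N+1)$ if and only if $f$ is $K$-concave, $\partial f/\partial n\ge0$ on $\partial B\cap\Omega$, and $F$ is $\mathsf{RCD}(k_*,N)$, where*
$$k_*=\operatorname{ess\,sup}\big(ff''_{\rm ac}+(N-1)f'^2+NKf^2\big).$$
*If these conditions hold and $K_F=\operatorname{ess\,sup}(f'^2+Kf^2)<0$, then $k_*\ge NK_F$. So $F$ is $\mathsf{RCD}(NK_F,N)$, as conjectured in [K3].*

Since $K_F<0$ forces $Z=\emptyset$, the last assertion includes $N=1$.

For example, take $B=\mathbb R$, $K=-1$ and $f(t)=\cosh\theta t$ with $0\le\theta\le1$. Then $K_F=-1$ and $k_*=\theta^2-N$. Thus every value between the necessary bound $NK_F$ and the sufficient bound $(N-1)K_F$ of [K3] occurs as the exact threshold.

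We do not treat fibres that are not infinitesimally Hilbertian. For weighted bases, and for $N=1$ with $Z\ne\emptyset$, we do not claim an equivalence.

### Method

As in [K2, K3], we prove Bochner's inequality on tensor products and use the spectral gap of $F$ to handle $Z$. Those papers rely on Weyl's limit point criterion, which is one-dimensional. We replace it by a Rellich inequality that follows from the curvature conditions themselves (Lemma 4.3). Lemma 2.1 removes the need for heat kernel bounds on $X$. The converse uses Bakry's device of polynomial test functions, in the nonsmooth form of [Sa, H].

## 2. Background

We write $\Gamma(u,v)=\langle\nabla u,\nabla v\rangle$ and $\Gamma(u)=\Gamma(u,u)$. The local slope is $\operatorname{lip}u$, and $U_r(y)$ is a ball.

Minimal weak upper gradients are local. They do not change when the measure is multiplied by a positive continuous function. They change by at most a factor $1+\varepsilon$ under a $(1+\varepsilon)$-bi-Lipschitz change of metric. Every $u\in W^{1,2}$ is an $L^2$-limit of functions $u_j\in\operatorname{Lip}_c$ with $\operatorname{lip}u_j\to|\nabla u|$ in $L^2$. In an infinitesimally Hilbertian space, $\operatorname{Lip}_c$ is dense in $W^{1,2}$. See [AGS1, AGS2].

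**(F1)** [EKS, AMS2, CM, Li] A space $(Y,\mathsf d,\mu)$ is $\mathsf{RCD}(K,n)$ if and only if the following four properties hold.

* It is infinitesimally Hilbertian.
* $\mu(U_r(o))\le Ce^{Cr^2}$ for some $o$ and $C$.
* Sobolev functions with $|\nabla u|\le1$ have $1$-Lipschitz representatives (the Sobolev-to-Lipschitz property).
* $\mathsf{BE}(K,n)$ holds: for $u\in D(\Delta)$ with $\Delta u\in W^{1,2}$, and $0\le\varphi\in D(\Delta)$ with $\varphi,\Delta\varphi\in L^\infty$,
$$\int\Big(\tfrac12\Gamma(u)\Delta\varphi-\varphi\,\Gamma(u,\Delta u)\Big)\ge\int\varphi\Big(K\Gamma(u)+\tfrac1n(\Delta u)^2\Big).$$

In (F2)–(F5), $Y$ is $\mathsf{RCD}(K,n)$.

**(F2)** [St2, R, Ch, GRS, EKS] The Bishop–Gromov and local Poincaré inequalities and the measure contraction property hold. Locally Lipschitz functions satisfy $|\nabla u|=\operatorname{lip}u$ a.e. If $|\nabla u|\le c$ on an open set, then $u$ has a locally $c$-Lipschitz representative there. Optimal geodesic plans between absolutely continuous measures are unique. If $K>0$, then $Y$ is compact. If $Y$ is compact, its spectrum is discrete, $\ker\Delta$ consists of the constants, and $\lambda_1\ge nK/(n-1)$ when $n>1$.

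**(F3)** [Sa, AMS1, MN] The set
$$T(Y)=\{u\in D(\Delta)\cap\operatorname{Lip}_c:\ \Delta u\in W^{1,2}\cap L^\infty\}$$
is an algebra and a core for $\Delta$, and $\Gamma(u)\in W^{1,2}$ for $u\in T(Y)$. It contains cutoffs $0\le\eta\le1$ that equal $1$ near a given compact set and are supported in a given neighbourhood of it. If that neighbourhood is the $1$-neighbourhood, one can arrange $|\nabla\eta|+|\Delta\eta|\le C(K,n)$.

**(F4)** [Sa, G, H] For $u\in T(Y)$ the functional
$$\mathbb G(u;\varphi)=\int\Big(-\tfrac12\Gamma(\Gamma(u),\varphi)-\varphi\,\Gamma(u,\Delta u)\Big)d\mu,\qquad\varphi\in\operatorname{Lip}_c,$$
is a finite measure. Its singular part is nonnegative, and its density satisfies $\gamma_2(u)\ge K\Gamma(u)+(\Delta u)^2/n$. For a polynomial $P$ and $y_i\in T(Y)$,
$$\gamma_2(P(y))=\sum P_iP_j\gamma_2(y_i,y_j)+2\sum P_iP_{jl}\operatorname{Hess}y_i(\nabla y_j,\nabla y_l)+\sum P_{ij}P_{lr}\Gamma(y_i,y_l)\Gamma(y_j,y_r). \tag{2.1}$$

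**(F5)** [G, §3.3] The Hessian is continuous from $D(\Delta)$ to $L^2$. For Lipschitz $u,v\in D(\Delta)$ one has $\Gamma(u,v)\in W^{1,2}$ and
$$\mathrm d\,\Gamma(u,v)=\operatorname{Hess}u(\nabla v,\cdot)+\operatorname{Hess}v(\nabla u,\cdot).$$
The tangent module has constant dimension $e\le n$, called the essential dimension [BrS]. It equals $n$ if $\mu=\mathcal H^n$ [DG]. By [H, Proposition 3.2 and Theorem 3.3], $\operatorname{tr}\operatorname{Hess}u=\Delta u$ if $e=n$. If $e<n$, then for $u\in T(Y)$,
$$\gamma_2(u)\ge K\Gamma(u)+|\operatorname{Hess}u|^2+\frac{(\Delta u-\operatorname{tr}\operatorname{Hess}u)^2}{n-e}. \tag{2.2}$$

**(F6)** [AGS2, AGS3, EKS] A product of two RCD spaces is RCD, and on it $\Gamma(u)$ is the sum of the two partial squared gradients.

We first show that Bochner's inequality need only be checked on a core. The difficulty is that the functions $\varphi$ in (F1) are not known in advance to be Lipschitz.

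**Lemma 2.1.** *Let $Y$ be infinitesimally Hilbertian. Let $\mathcal C\subset D(\Delta)\cap\operatorname{Lip}_c$ be a core for $\Delta$ such that $\Gamma(u)\in W^{1,2}$ and $\Delta u\in W^{1,2}\cap L^\infty$ for $u\in\mathcal C$. Suppose*
$$\mathbb G(u;\varphi)\ge\int\varphi\big(K\Gamma(u)+(\Delta u)^2/n\big)$$
*for all $u\in\mathcal C$ and $0\le\varphi\in\operatorname{Lip}_c$. Then $\mathsf{BE}(K,n)$ holds.*

*Proof.* By density, and since $u$ has compact support, the hypothesis holds for all $0\le\varphi\in W^{1,2}_{\rm loc}$. Fix $\varphi$ as in (F1). Put $M=\|\varphi\|_\infty$ and $J^2=\int\Gamma(u)\Gamma(\varphi)$, which is finite for $u\in\mathcal C$. Testing with $M^2-\varphi^2$ and integrating by parts gives
$$-J^2-\int\varphi\,\Gamma(u)\Delta\varphi+\int(M^2-\varphi^2)(\Delta u)^2-2\int\varphi\,\Delta u\,\Gamma(u,\varphi)\ge-|K|M^2\int\Gamma(u).$$
Hence $J^2\le C_\varphi\|u\|_{D(\Delta)}^2+2M\|\Delta u\|_2J$, and so $J\le C'_\varphi\|u\|_{D(\Delta)}$.

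It follows that $u\mapsto\Gamma(u,\varphi)$ is bounded from $D(\Delta)$ to $L^2$. Therefore the inequality
$$\int\Big(\tfrac12\Gamma(u)\Delta\varphi+\varphi(\Delta u)^2+\Delta u\,\Gamma(u,\varphi)\Big)\ge\int\varphi\big(K\Gamma(u)+(\Delta u)^2/n\big)$$
extends from $\mathcal C$ to $D(\Delta)$. If $\Delta u\in W^{1,2}$, the last two terms on the left integrate to $-\int\varphi\,\Gamma(u,\Delta u)$. To see this, test $\Delta u$ against $\varphi$ times a truncation of $\Delta u$ and pass to the limit. ∎

## 3. Calculus on the warped product

On $\Omega$ put
$$w=\log f,\qquad g=f^{-2},\qquad\text{so that}\quad\nabla g=-2g\nabla w .$$
From now on $L$ is the Laplacian of $(B,\nu)$, and $T(B)$ refers to $\nu$. Let $\mathcal D$ be the set of $a\in T(B)$ supported in $\Omega$. By the Leibniz rule, (1.1) is equivalent to $Lw\le kg-\kappa$, that is,
$$\int\Gamma(w,\psi)\,d\nu\ge\int(\kappa-kg)\psi\,d\nu\qquad\text{for }0\le\psi\in\operatorname{Lip}_c(\Omega). \tag{3.1}$$

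The definition of the distance gives
$$\mathsf d_B(b,b')\le\mathsf d_X((b,x),(b',x'))\le\mathsf d_B(b,b')+f(b)\,\mathsf d_F(x,x'). \tag{3.2}$$
Short curves starting near a point of $X_0:=\Omega\times F$ stay where $f$ is almost constant. So $X_0$ is open in $X$, carries the product topology, and has the following property.

**(M)** For $(b_0,x_0)\in X_0$ and $\varepsilon>0$, the distance $\mathsf d_X$ is $(1+\varepsilon)$-bi-Lipschitz to $(\mathsf d_B^2+f(b_0)^2\mathsf d_F^2)^{1/2}$ near $(b_0,x_0)$.

The set $X_0$ is dense and has full measure. Under (c), $X$ is proper and $m$ is Radon. This is clear if $F$ is compact. If $Z=\emptyset$, it follows from
$$U_r(b,x)\subset U_r(b)\times U_{r/\inf_{U_r(b)}f}(x). \tag{3.3}$$

*In the rest of this section, $(B,\nu)$ and $F$ are RCD spaces and* (c) *holds.* Subscripts $B$ and $F$ denote operations in one variable.

**Lemma 3.1.** *$X$ is infinitesimally Hilbertian and has the Sobolev-to-Lipschitz property, and $\Gamma_X=\Gamma_B+g\,\Gamma_F$.*

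*Proof.* By (M), (F6) and locality, $\Gamma_X(u)$ agrees with $\Gamma_B(u)+g(b_0)\Gamma_F(u)$ near $(b_0,x_0)$ up to a factor $(1+\varepsilon)^2$. Take countable covers of $X_0$ and let $\varepsilon\to0$. This gives the formula, and hence Hilbertianity.

Let $u\in W^{1,2}(X)$ with $|\nabla u|\le1$. By (M), (F6) and (F2), $u$ has a continuous representative on $X_0$ that is locally $(1+\varepsilon)$-Lipschitz for every $\varepsilon$. So its increment along a curve in $X_0$ is at most the length of the curve.

Approximation by $\operatorname{Lip}_c(X)$ and Fubini show that, for a.e. $x$, the slice $u(\cdot,x)$ lies in $W^{1,2}(B,\nu)$ and has gradient at most $1$. So it is $1$-Lipschitz on $(\Omega,\mathsf d_B)$. By continuity this holds for every $x$. Hence, for $b,b',c\in\Omega$,
$$|u(b,x)-u(b',x')|\le\mathsf d_B(b,c)+f(c)\,\mathsf d_F(x,x')+\mathsf d_B(c,b').$$
Letting $c\to z\in Z$ bounds the left side by the length of any connecting curve whose projection passes through $z$. Thus $u$ is $1$-Lipschitz on $X_0$, and it extends to $X$. ∎

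Using algebraic tensor products, define
$$\mathcal C=\begin{cases}\mathcal D\otimes T(F)&\text{if }Z=\emptyset,\\ \mathcal D\otimes T(F)+T(B)\otimes1&\text{if }Z\ne\emptyset.\end{cases}$$
Then $\mathcal C\subset\operatorname{Lip}_c(X)$. Testing against $\operatorname{Lip}_c(X)$ and integrating by parts on slices gives $\mathcal C\subset D(\Delta_X)$ and
$$\Delta_Xu=Lu+g\,\Delta_Fu. \tag{3.4}$$

For $u\in\mathcal C$, both $\Delta_Xu$ and $\Gamma_X(u)$ are finite sums of products $a\otimes v$ of bounded, compactly supported Sobolev functions. In each product, either $\operatorname{supp}a\subset\Omega$ or $v=1$. By Lipschitz approximation of the factors, such products lie in $W^{1,2}(X)$. So $\mathbb G_X(u;\varphi)$ is defined.

For $u=\sum a_i\otimes v_i\in\mathcal C$ put
$$G=\Gamma_F(u),\qquad p=\Gamma_B(w,u),\qquad q=g\,\Delta_Fu,$$
$$S=\sum_{i,j}\langle\nabla a_i-a_i\nabla w,\ \nabla a_j-a_j\nabla w\rangle\,\Gamma(v_i,v_j).$$
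The function $S$ is the trace of a product of two Gram matrices, so $S\ge0$. The functions $G$, $q$ and $S$ have compact support in $X_0$.

The next identity extends the $\Gamma_2$ formula of [K2, K3]. It involves only first derivatives of $f$.

**Lemma 3.2.** *For $u\in\mathcal C$ and $\varphi\in\operatorname{Lip}_c(X)$,*
$$\mathbb G_X(u;\varphi)=\int_F\mathbb G_B(u;\varphi)\,dm_F+\int_Bg^2\,\mathbb G_F(u;\varphi)\,d\nu+\int\big(2\varphi(gS+pq)+\Gamma_B(w,gG\varphi)\big)\,dm .$$

*Proof.* Insert Lemma 3.1 and (3.4) into the definition of $\mathbb G_X$. The pure base terms and the pure fibre terms give the first two integrals. The remaining integrands are
$$I_1=-\tfrac12g\,\Gamma_F(\Gamma_B(u),\varphi)-\varphi\,\Gamma_B(u,g\Delta_Fu),\qquad I_2=-\tfrac12\Gamma_B(gG,\varphi)-g\varphi\,\Gamma_F(u,Lu).$$
Let $M=\sum\Gamma(a_i,a_j)\Gamma(v_i,v_j)$. The Leibniz rule gives
$$\tfrac12\Delta_F\Gamma_B(u)=\Gamma_B(u,\Delta_Fu)+M,\qquad\tfrac12LG=\Gamma_F(u,Lu)+M,$$
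$$S=M-\Gamma_B(w,G)+G\,\Gamma(w).$$
Integration by parts in $F$ therefore yields
$$\int I_1\,dm=\int\varphi\,(gM+2pq)\,dm.$$
Next,
$$-\tfrac12\Gamma_B(gG,\varphi)=-\tfrac12\Gamma_B(G,g\varphi)+\Gamma_B(w,gG\varphi)-2g\varphi\,\Gamma_B(w,G)+2g\varphi\,G\,\Gamma(w).$$
Since $G(\cdot,x)\in\mathcal D$, we may integrate the first term by parts in $B$. This yields
$$\int I_2\,dm=\int\big(g\varphi\,(2S-M)+\Gamma_B(w,gG\varphi)\big)\,dm .$$
Adding the two results proves the lemma. ∎

## 4. A general sufficient condition

**Theorem 4.1.** *Let $(B,m_B)$ and $(B,\nu)$ be RCD spaces. Assume* (b) *and* (c), *and assume* (1.2) *if $N=1$ and $Z\neq\emptyset$. Suppose that every $a\in\mathcal D$ satisfies, a.e. on $(B,\nu)$,*
$$\gamma_2(a)\ge\kappa\,\Gamma(a)+N\,\Gamma(w,a)^2+\frac{(La-N\Gamma(w,a))^2}{d}. \tag{H}$$
*Then $X$ is $\mathsf{RCD}(\kappa,N+d)$.*

These hypotheses are in force throughout this section. By locality and $\nu(Z)=0$, (H) holds for all $a\in T(B)$.

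### 4.1 The space $\mathcal C$ is a core

In Lemmas 4.2–4.4, norms and integrals refer to $L^2(\nu)$. For continuous $V:\Omega\to[0,\infty)$, let $H_V=-L+V$ with domain $\mathcal D$. This nonnegative symmetric operator is essentially self-adjoint if and only if $(H_V+1)\mathcal D$ is dense.

Suppose $v\perp(H_V+1)\mathcal D$. If $\eta,a\in T(B)$ and one of them lies in $\mathcal D$, then testing with $\eta a$ gives
$$\int\eta v\,(a-La+Va)=\int v\,\big(2\Gamma(\eta,a)+aL\eta\big). \tag{4.1}$$

The first lemma is a classical argument of Agmon type.

**Lemma 4.2.** *Suppose there is a bounded Lipschitz function $\chi\ge0$ on $B$, with zero set $Z$, such that $\Gamma(\chi)\le(V+C)\chi^2$ for some $C\ge0$. Then $H_V$ is essentially self-adjoint.*

*Proof.* Adding $C$ to $V$, we may assume $C=0$. Let $v\perp(H_V+1)\mathcal D$.

For $\eta\in\mathcal D$, (4.1) gives $|\int\eta v\,(a-La)|\le C_\eta\|a\|_{W^{1,2}}$ for all $a\in T(B)$. By the Riesz theorem, some $\tilde v\in W^{1,2}$ satisfies $\int(\eta v-\tilde v)(a-La)=0$ for all such $a$. Since $(1-L)T(B)$ is dense, $\eta v=\tilde v$.

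Thus $v\in W^{1,2}_{\rm loc}(\Omega)$ solves $Lv=(V+1)v$ weakly. Testing with $\xi^2v$, where $\xi\in\operatorname{Lip}_c(\Omega)$, gives
$$\int\Gamma(\xi v)+\int(V+1)\xi^2v^2=\int\Gamma(\xi)v^2 .$$
Take $\xi=(1-\mathsf d_B(o,\cdot)/R)_+(\chi-\varepsilon)_+$, and let $R\to\infty$ and $\varepsilon\to0$. We obtain
$$\int(V+1)\chi^2v^2\le\int\Gamma(\chi)v^2<\infty.$$
As $\Gamma(\chi)\le V\chi^2$, this forces $v=0$. ∎

**Lemma 4.3 (Rellich inequality).** *Let $N>1$ and $Z\ne\emptyset$, and put $\delta=(1-1/N)\lambda_1/4$. Then*
$$\delta\,\|ga\|\le\|H_{\lambda g}a\|+|\kappa|\,\|a\|\qquad\text{for all }\lambda\ge\lambda_1,\ a\in\mathcal D .$$

*Proof.* Put
$$A=\int g^2a^2,\qquad P=\int ga\,\Gamma(w,a),\qquad E=\int g\,\Gamma(a),\qquad W=\int ga^2\,\Gamma(w).$$
Inequality (3.1) with $\psi=ga^2$ reads $2W\le2P+kA-\kappa\int ga^2$. Also $E+W\ge2P$. Hence
$$-2\int ga\,La=2E-4P\ge-2W\ge-2P-kA+\kappa\int ga^2 .$$
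Integrating (H) and using (F4) gives
$$\int(La)^2\ge\kappa\int\Gamma(a)+N\int\Gamma(w,a)^2.$$
Finally, $N\int\Gamma(w,a)^2-2\lambda P\ge-\lambda^2A/N$. Inserting these three estimates into $\|H_{\lambda g}a\|^2=\int(La)^2-2\lambda\int ga\,La+\lambda^2A$, we get
$$\|H_{\lambda g}a\|^2\ge\kappa\langle H_{\lambda g}a,a\rangle+\lambda\big((1-\tfrac1N)\lambda-k\big)A .$$

By (F2), $k\le(1-1/N)\lambda_1$. So for $\lambda\ge\lambda_1$,
$$\big(\|H_{\lambda g}a\|+|\kappa|\,\|a\|\big)^2\ge4\delta(\lambda-\lambda_1)\|ga\|^2 .$$
Applying this with $\lambda+\delta$ in place of $\lambda$ gives
$$2\delta\|ga\|\le\|H_{\lambda g}a\|+\delta\|ga\|+|\kappa|\|a\|.\qquad∎$$

**Lemma 4.4.** *$H_{\lambda g}$ is essentially self-adjoint for all $\lambda\ge0$ if $Z=\emptyset$, and for all $\lambda\ge\lambda_1$ if $Z\ne\emptyset$.*

*Proof.* If $Z=\emptyset$, use Lemma 4.2 with $\chi=1$. If $Z\neq\emptyset$ and $N=1$, use it with $\chi=\min(f,1)$, which is admissible by (1.2).

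Now let $Z\ne\emptyset$ and $N>1$. We lower a large coupling constant to $\lambda$ in small steps.

*Step 1: for each compact $Q\subset B$ there is $V\ge0$, equal to $\lambda g$ on $Q\cap\Omega$, with $H_V$ essentially self-adjoint.*

Let $\rho=\min(1,\operatorname{dist}(\cdot,Z))$. Since $f$ is locally Lipschitz, there is a continuous $\Theta:B\to[0,\infty)$ with $\Theta\ge f^2/\rho^2$ on $\Omega$. Choose $\zeta\in C_c(B;[0,1])$ equal to $1$ on $Q$, and set
$$\theta_t=\lambda+(1-t\zeta)\Theta,\qquad V_t=\theta_tg,\qquad0\le t\le1 .$$
Since $V_0\ge\rho^{-2}$, Lemma 4.2 with $\chi=\rho$ shows that $H_{V_0}$ is essentially self-adjoint.

Cover $\operatorname{supp}\zeta$ by finitely many sets $\{\eta=1\}$, where $\eta\in T(B)$ and every $\theta_t$ oscillates by at most $\delta/2$ on $\operatorname{supp}\eta$. For $a\in\mathcal D$, apply Lemma 4.3 to $\eta a$, using as coupling constant a value of $\theta_t$ on $\operatorname{supp}\eta$. This gives
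$$\tfrac\delta2\|g\eta a\|\le\|H_{V_t}(\eta a)\|+|\kappa|\,\|\eta a\| .$$
We have $H_{V_t}(\eta a)=\eta H_{V_t}a-2\Gamma(\eta,a)-aL\eta$ and $\int\Gamma(a)\le\langle H_{V_t}a,a\rangle$. Summing over the cover therefore gives
$$\|\zeta\Theta ga\|\le C\big(\|H_{V_t}a\|+\|a\|\big),$$
with $C$ independent of $t$ and $a$.

By the Kato–Rellich theorem [RS, Theorem X.12], essential self-adjointness passes from $H_{V_t}$ to $H_{V_s}$ whenever $|s-t|<1/C$. So $V=V_1$ has the required properties.

*Step 2.* Let $v\perp(H_{\lambda g}+1)\mathcal D$. By (F3), choose $\eta\in T(B)$ equal to $1$ on $U_R(o)$, with $|\nabla\eta|+|L\eta|\le C$ independently of $R$. Take $V$ from Step 1 for $Q=\operatorname{supp}\eta$, and choose $a_j\in\mathcal D$ with $(H_V+1)a_j\to\eta v$.

We have $\|a_j\|_{W^{1,2}}\le\|(H_V+1)a_j\|$. Since $V=\lambda g$ on $Q\cap\Omega$, we may put $a=a_j$ in (4.1). In the limit this gives
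$$\|\eta v\|\le2\big\|v|\nabla\eta|\big\|+\|vL\eta\|\le3C\,\|v\,\mathbf 1_{B\setminus U_R(o)}\| .$$
Letting $R\to\infty$ gives $v=0$. ∎

**Lemma 4.5.** *$\mathcal C$ is a core for $\Delta_X$.*

*Proof.* Let $h\in L^2(m)$ be orthogonal to $(1-\Delta_X)\mathcal C$. We show that $h=0$.

By the spectral theorem, identify $L^2(F)$ with a space $L^2(\Xi)$ on which $-\Delta_F$ is multiplication by a function $\lambda(\xi)\ge0$. If $F$ is compact, use an eigenbasis. Then $h$ becomes a square integrable family of functions $h_\xi\in L^2(\nu)$.

Fix $a\in\mathcal D$. By (3.4),
$$\int_\Xi\big(\langle h_\xi,a-La\rangle+\lambda(\xi)\langle h_\xi,ga\rangle\big)\,\hat v(\xi)\,d\xi=0$$
for all $v\in T(F)$, and hence for all $v\in D(\Delta_F)$. So the bracket vanishes for a.e. $\xi$.

Apply this to countably many $a$ for which the triples $(a,La,ga)$ are dense among all such triples in $L^2(\nu)^3$. We find that $h_\xi\perp(H_{\lambda(\xi)g}+1)\mathcal D$ for a.e. $\xi$.

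Lemma 4.4 gives $h_\xi=0$, except when $Z\ne\emptyset$ and $\xi$ labels the constant eigenfunction. In that case $h_\xi\perp(1-L)T(B)$, because $T(B)\otimes1\subset\mathcal C$. So again $h_\xi=0$. ∎

### 4.2 Volume growth

**Lemma 4.6.** *The volume of balls in $X$ grows at most exponentially.*

*Proof.* If $F$ is compact, this follows from (3.2) and Bishop–Gromov on $(B,\nu)$. Otherwise $Z=\emptyset$ and $k\le0$. In view of (3.3), we need a lower bound for $f$.

By (3.1), $Lw\le|\kappa|$. So for $s>0$ the function $h=f^{-s}$ satisfies $Lh\ge-s|\kappa|h$ weakly. Moser's mean value inequality [St1, Theorem 2.1] gives
$$f(b)^{-2s}\le\frac{C_s}{\nu(U_2(b))}\int_{U_2(b)}f^{-2s}\,d\nu, \tag{4.2}$$
with $C_s$ independent of $b$.

*Case $k=0$.* Take $s=N/2$. Bishop–Gromov for $m_B$ and for $\nu$ gives
$$f(b)^{-N}\le C\,\frac{m_B(U_2(b))}{\nu(U_2(b))}\le Ce^{C\mathsf d_B(o,b)}.$$
As $F$ has polynomial volume growth, (3.3) proves the claim.

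*Case $k<0$.* Let $\zeta=(1-\operatorname{dist}(\cdot,U_2(b)))_+$. Then
$$\Gamma(w,\zeta^4g)=4\zeta^3g\,\Gamma(w,\zeta)-2\zeta^4g\,\Gamma(w)\le2\zeta^2g .$$
So (3.1) with $\psi=\zeta^4g$ gives
$$|k|\int\zeta^4g^2\,d\nu\le(2+|\kappa|)\int\zeta^2g\,d\nu\le(2+|\kappa|)\Big(\nu(U_3(b))\int\zeta^4g^2\,d\nu\Big)^{1/2}.$$
By doubling, the average of $g^2$ on $U_2(b)$ is bounded independently of $b$. Now (4.2) with $s=2$ gives $\inf f>0$, and (3.3) proves the claim. ∎

### 4.3 Proof of Theorem 4.1

Let $u\in\mathcal C$ and $0\le\varphi\in\operatorname{Lip}_c(X)$. We estimate the terms of Lemma 3.2 as follows:

* $\mathbb G_B$ by (H) and (F4);
* $\mathbb G_F$ by (F4);
* the term containing $S$ by $S\ge0$;
* the last term by (3.1) with $\psi=(gG\varphi)(\cdot,x)$.

The two terms $\pm kg^2G\varphi$ cancel, and we obtain
$$\begin{aligned}\mathbb G_X(u;\varphi)&\ge\int\varphi\Big(\kappa\Gamma_B(u)+\kappa gG+\frac{(Lu-Np)^2}d+Np^2+2pq+\frac{q^2}N\Big)dm\\&=\int\varphi\Big(\kappa\Gamma_X(u)+\frac{(Lu-Np)^2}d+\frac{(q+Np)^2}N\Big)dm\\&\ge\int\varphi\Big(\kappa\Gamma_X(u)+\frac{(\Delta_Xu)^2}{N+d}\Big)dm .\end{aligned}$$
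Lemmas 4.5 and 2.1 give $\mathsf{BE}(\kappa,N+d)$. The other three properties in (F1) are Lemmas 3.1 and 4.6. ∎

## 5. Sufficiency in Theorems A and B

We verify the hypotheses of Theorem 4.1. For $s\ge0$, let $L_s$ be the Laplacian of $(B,f^sm_B)$, so that $L_0=\Delta$ and $L_N=L$. By the Leibniz rule, each $a\in\mathcal D$ lies in $D(L_s)$, and
$$L_sa=\Delta a+s\,\Gamma(w,a).$$

### Proof of sufficiency in Theorem A

By (a), $(B,\nu)$ is $\mathsf{RCD}(\kappa,N+d)$. On $\Omega$ it has the same operator $\Gamma$ as $(B,\mathcal H^d)$, so its essential dimension is $d$.

For $a,c\in\mathcal D$, (F5) gives in both spaces
$$\operatorname{Hess}a(\nabla c,\nabla c)=\Gamma(c,\Gamma(a,c))-\tfrac12\Gamma(a,\Gamma(c)).$$
The gradients of $\mathcal D$ generate the tangent module over $\Omega$, so the two Hessians of $a$ agree. By (F5) on $(B,\mathcal H^d)$,
$$\operatorname{tr}\operatorname{Hess}a=\Delta a=La-N\Gamma(w,a).$$
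Now (2.2) on $(B,\nu)$, together with $|\operatorname{Hess}a|^2\ge(\operatorname{tr}\operatorname{Hess}a)^2/d$, gives (H). ∎

### Proof of Theorem B(i)

*Step 1: $(B,f^sm_B)$ is $\mathsf{RCD}(K_B+sK,d+s)$ for every $s>0$.*

This is the usual argument for weights [St2, EKS]. The space is infinitesimally Hilbertian by locality.

Let $\sigma^{(t)}_K(\theta)=\sin_K(t\theta)/\sin_K\theta$, where $\sin_K$ solves $y''+Ky=0$ with $y(0)=0$ and $y'(0)=1$. Take two probability measures that have bounded support and are absolutely continuous with respect to $f^sm_B$. Let $\rho_t$ be the $m_B$-densities along their optimal geodesic plan.

For a.e. geodesic $\gamma$ of the plan, of length $\theta$, the pointwise form of the curvature condition [EKS, CM] and $K$-concavity give
$$\rho_t(\gamma_t)^{-1/d}\ge\sigma^{(1-t)}_{K_B/d}(\theta)\rho_0(\gamma_0)^{-1/d}+\sigma^{(t)}_{K_B/d}(\theta)\rho_1(\gamma_1)^{-1/d},$$
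$$f(\gamma_t)\ge\sigma_K^{(1-t)}(\theta)f(\gamma_0)+\sigma_K^{(t)}(\theta)f(\gamma_1).$$
Here $K\theta^2<\pi^2$ by Sturm comparison, because $f(\gamma_0)>0$.

Raise these inequalities to the powers $d/(d+s)$ and $s/(d+s)$, and multiply. Apply Hölder's inequality and the log-convexity of $K\mapsto\sigma_K^{(t)}(\theta)$ [St2, Lemma 1.2]. The result is the $\mathsf{CD}^*(K_B+sK,d+s)$ inequality for the densities $\rho_tf^{-s}$. By [CM, Li], this proves the claim.

*Step 2: (H) holds.* Fix $a\in\mathcal D$ and $0\le\psi\in\operatorname{Lip}_c(\Omega)$, and put $p=\Gamma(w,a)$. Bochner's inequality for $f^sm_B$ can be written as
$$\int\Big(-\tfrac12\Gamma(\Gamma(a),\varphi)+L_sa\,\big(\varphi L_sa+\Gamma(a,\varphi)\big)\Big)f^sdm_B\ge\int\varphi\Big((K_B+sK)\Gamma(a)+\frac{(L_sa)^2}{d+s}\Big)f^sdm_B .$$
In this form it extends from test functions to all Lipschitz $a\in D(L_s)$. Indeed, by (F5), approximation in $D(L_s)$ makes $\mathrm d\Gamma(a)$ converge in $L^1$.

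Choose $\varphi=\psi f^{-s}$. The left side becomes
$$Q_s=\int\Big(-\tfrac12\Gamma(\Gamma(a),\psi)+\tfrac s2\psi\,\Gamma(\Gamma(a),w)+(\Delta a+sp)\big(\psi\Delta a+\Gamma(a,\psi)\big)\Big)dm_B .$$
This is affine in $s$, say $Q_s=Q_0+sR$. So for all $s\ge0$,
$$Q_0+sR\ge\int\psi\Big((K_B+sK)\Gamma(a)+\frac{(\Delta a+sp)^2}{d+s}\Big)dm_B .$$
Dividing by $s$ and letting $s\to\infty$ gives $R\ge\int\psi\,(K\Gamma(a)+p^2)\,dm_B$. Adding $N$ times this to the case $s=0$ gives
$$\mathbb G_B(a;\psi f^{-N})=Q_N\ge\int\psi\Big((K_B+NK)\Gamma(a)+Np^2+\frac{(\Delta a)^2}d\Big)dm_B .$$
Since $\psi$ is arbitrary and $\kappa\le K_B+NK$, (H) follows. ∎

## 6. Necessity

We prove Theorem B(ii). Its case $e=d$ contains the necessity in Theorem A. Put $n=N+d$, and assume that $X$ is $\mathsf{RCD}(\kappa,n)$.

**Step 1: (c) and (a).** Suppose $z\in Z$, and take $b\in\Omega$. The set $\{b\}\times F$ is closed in $X$, is homeomorphic to $F$, and lies within distance $\mathsf d_B(b,z)$ of the point over $z$. Since $X$ is proper, $F$ is compact.

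Let $\sigma$ be the normalized restriction of $m_F$ to a ball. Let $\pi$ be an optimal geodesic plan in $B$ between compactly supported measures $\mu_0,\mu_1\ll\nu$. By (3.2), the image of $\pi\otimes\sigma$ under $(\gamma,x)\mapsto(\gamma_t,x)_t$ is an optimal geodesic plan from $\mu_0\otimes\sigma$ to $\mu_1\otimes\sigma$.

By uniqueness, this plan satisfies the $\mathsf{CD}(\kappa,n)$ inequality. The constant density of $\sigma$ cancels from that inequality, so $(B,\nu)$ is $\mathsf{CD}(\kappa,n)$. It is infinitesimally Hilbertian by locality. This proves (a).

**Step 2: first-order calculus.** We cannot yet use Lemma 3.1, because nothing is known about $F$. For Lipschitz functions $a$ on $B$, $v$ on $F$ and $\varphi$ on $X$, (M) and (3.2) give on $X_0$
$$\operatorname{lip}_Xa=\operatorname{lip}a,\qquad\operatorname{lip}_Xv=f^{-1}\operatorname{lip}v,\qquad\operatorname{lip}_X\varphi\ge\max(\operatorname{lip}_B\varphi,\ f^{-1}\operatorname{lip}_F\varphi). \tag{6.1}$$
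By Lipschitz approximation it follows that $a\otimes v\in W^{1,2}(X)$ whenever $v\in W^{1,2}(F)$ and $a\in W^{1,2}(B,\nu)$ has compact support in $\Omega$. Moreover,
$$|\nabla(a\otimes v)|\le|v||\nabla a|+f^{-1}|a||\nabla v| . \tag{6.2}$$

Fix $c\in\mathcal D$ equal to $1$ on a ball $U$. For $v\in\operatorname{Lip}_c(F)$, (F2) on $X$ together with (6.1) and (6.2) gives, a.e. on $U\times F$,
$$\operatorname{lip}v=f\,|\nabla(c\otimes v)|\le|\nabla v|\le\operatorname{lip}v.$$
So equality holds throughout.

Now let $v\in W^{1,2}(F)$, and take $v_j\in\operatorname{Lip}_c(F)$ converging to $v$ in $L^2$ with bounded energy. By Mazur's lemma, after passing to convex combinations, $c\otimes v_j\to c\otimes v$ in the Hilbert space $W^{1,2}(X)$. The equality just proved shows that $(v_j)$ is Cauchy in $W^{1,2}(F)$.

So $\operatorname{Lip}_c(F)$ is dense in $W^{1,2}(F)$, and $|\nabla v|=f|\nabla(c\otimes v)|$ on $U\times F$ for all $v\in W^{1,2}(F)$. We can now check the first three properties of (F1) for $F$.

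* $F$ is infinitesimally Hilbertian, because $X$ is.
* Suppose $|\nabla v|\le1$. Apply (F2) on $U\times F$, with $U$ small, and use (3.2). This shows that $v$ is locally $(1+\varepsilon)$-Lipschitz for every $\varepsilon$. Since $F$ is geodesic, $v$ is $1$-Lipschitz.
* The set $U\times U_r(x)$ lies in a ball of $X$ of radius $C(1+r)$. So $F$ has at most exponential volume growth.

For Lipschitz $v$ and $\varphi$, (6.1) gives $\Gamma_X(v+t\varphi)\ge g\,\Gamma_F(v+t\varphi)$ a.e. for all rational $t$, with equality at $t=0$. Both sides are quadratic polynomials in $t$, so their linear terms agree: $\Gamma_X(v,\varphi)=g\Gamma_F(v,\varphi)$. In the same way, $\Gamma_X(a,\varphi)=\Gamma_B(a,\varphi)$.

By the Leibniz rule and density, the formula $\Gamma_X=\Gamma_B+g\Gamma_F$ holds when one argument is a product $a\otimes v$ as in (6.2), and the other is such a product or lies in $\operatorname{Lip}_c(X)$. Hence $\mathcal D\otimes D(\Delta_F)\subset D(\Delta_X)$, and (3.4) holds on this space.

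**Step 3: $F$ is an RCD space.** Let $v$ and $\chi$ be admissible in the roles of $u$ and $\varphi$ in the BE inequality on $F$. Fix $0\le\psi\in\mathcal D$ with $\psi\ne0$, and $c\in\mathcal D$ equal to $1$ near $\operatorname{supp}\psi$.

By Step 2, $c\otimes v$ and $\psi\otimes\chi$ are admissible on $X$. For them, $\mathsf{BE}(\kappa,n)$ reads
$$\int g^2\psi\,d\nu\cdot\int\Big(\tfrac12\Gamma(v)\Delta_F\chi-\chi\Gamma(v,\Delta_Fv)-\tfrac1n\chi(\Delta_Fv)^2\Big)dm_F\ge\int g\big(\kappa\psi-\tfrac12L\psi\big)d\nu\cdot\int\chi\Gamma(v)\,dm_F .$$
So $F$ is $\mathsf{RCD}(k_0,n)$ for some $k_0$. All of Section 3 now applies.

**Step 4: a pointwise inequality.** Fix $v\in T(F)$ and $0\le\chi\in\operatorname{Lip}_c(F)$ with $\int\chi\Gamma(v)\,dm_F=1$. Let $0\le\psi\in\operatorname{Lip}_c(\Omega)$. Apply Lemma 3.2 to $\varphi=f^2\psi\otimes\chi$ and $u=c\otimes v$, where $c\in\mathcal D$ equals $1$ near $\operatorname{supp}\psi$. Bochner's inequality on $X$ gives
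$$\int\Gamma(w,\psi)\,d\nu\ge\int\big(\kappa-g\,\mathbb G_F(v;\chi)-2\Gamma(w)\big)\psi\,d\nu .$$
The bracket is locally bounded on $\Omega$. By the Riesz theorem, $Lw$ is therefore a Radon measure on $\Omega$ with nonpositive singular part. Let $\ell$ be its density with respect to $\nu$.

Lemma 3.2 is now an identity between measures on $X_0$. Take absolutely continuous parts and use (F4) on $X$. For $u=\sum a_i\otimes v_i\in\mathcal C$ we get, a.e.,
$$\sum v_iv_j\gamma_2(a_i,a_j)+g^2\sum a_ia_j\gamma_2(v_i,v_j)+2gS+2pq-gG\ell\ \ge\ \kappa\Gamma_X(u)+\frac{(Lu+q)^2}n . \tag{6.3}$$

**Step 5: the sharp constants.** Fix $v\in T(F)$ and $y_1,\dots,y_e\in\mathcal D$. A quadratic polynomial in $y_1,\dots,y_e,v$ agrees on each compact subset of $X_0$ with an element of $\mathcal C$.

Both (6.3) and (2.1) depend continuously on the coefficients of the polynomial. By considering rational coefficients, we see that they hold for all such polynomials outside a single null set. We may therefore choose the coefficients depending on the point.

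Let $(b,x)$ lie outside this null set, and suppose the matrix $(\Gamma(y_i,y_j)(b))$ has an inverse $(A^{ij})$. Countably many tuples $(y_i)$ cover $\nu$-a.e. $b$ in this way. Since the tangent module has dimension $e$, we can write $\nabla w=\sum\beta_i\nabla y_i$ at $b$. With $\bar y_i=y_i-y_i(b)$ and $t\in\mathbb R$, take
$$u=\Big(1+\sum\beta_i\bar y_i\Big)\big(v-v(x)\big)+\frac t2\sum A^{ij}\bar y_i\bar y_j .$$

At $(b,x)$ we have
$$\Gamma_B(u)=p=S=0,\qquad G=\Gamma(v),\qquad q=g\Delta_Fv,\qquad Lu=et.$$
By (2.1), the first sum in (6.3) equals $et^2$. Thus
$$et^2+g^2\gamma_2(v)\ge g(\kappa+\ell)\Gamma(v)+\frac{(et+g\Delta_Fv)^2}n .$$
Choosing $t=g\Delta_Fv/(n-e)$ gives, for a.e. $(b,x)$,
$$\gamma_2(v)(x)\ge f(b)^2\big(\kappa+\ell(b)\big)\,\Gamma(v)(x)+\frac{(\Delta_Fv(x))^2}{n-e}.$$

Put $k=\operatorname{ess\,sup}f^2(\kappa+\ell)$. Taking $v$ nonconstant shows that $k<\infty$. The singular part of $Lw$ is nonpositive, so (3.1) holds, and hence (1.1).

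Moreover, $\gamma_2(v)\ge k\Gamma(v)+(\Delta_Fv)^2/(n-e)$ for all $v\in T(F)$. The singular part of $\mathbb G_F(v;\cdot)$ is nonnegative by Step 3. So Lemma 2.1 shows that $F$ is $\mathsf{RCD}(k,n-e)$.

This completes the proofs of Theorems A and B. ∎

## 7. The corollaries

For an $\mathsf{RCD}(K_B,d)$ space $(B,\mathsf d_B,\mathcal H^d)$, the boundary $\partial B$ is the closure of the set of points that have a half-space as a tangent cone. Let $\omega_d$ be the volume of the Euclidean unit ball. Bruè, Mondino and Semola [BMS, Theorem 1.2] proved that, for compact $Q\subset B\setminus\partial B$,
$$\lim_{r\to0}\frac1r\int_Q\Big|1-\frac{\mathcal H^d(U_r(x))}{\omega_dr^d}\Big|\,d\mathcal H^d(x)=0. \tag{7.1}$$
We combine this with the approximation of the Laplacian by ball averages; compare [AKS].

**Lemma 7.1.** *On such a space, a locally Lipschitz $K$-concave function $f$ satisfies $\Delta f\le-dKf$ on $B\setminus\partial B$.*

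*Proof.* Fix $0\le\psi\in\operatorname{Lip}_c(B\setminus\partial B)$. Unmarked integrals refer to $\mathcal H^d$. Constants are uniform for $x\in\operatorname{supp}\psi$ and small $r$.

At a.e. $x$, the measured tangent cone is $\mathbb R^d$ and the density is $1$ [DG]. Also, at a.e. $x$, the blow-ups of $f$, $\psi$ and $f+\psi$ are linear, with slopes equal to their slopes at $x$ [Ch, Theorem 10.2]. At such points, as $r\to0$,
$$r^{-d-1}\int_{U_r(x)}(f-f(x))\to0,\qquad r^{-d-2}\int_{U_r(x)}\mathsf d_B(x,\cdot)^2\to\frac{d\,\omega_d}{d+2}, \tag{7.2}$$
$$r^{-d-2}\int_{U_r(x)}(f-f(x))(\psi-\psi(x))\to\frac{\omega_d}{d+2}\,\Gamma(f,\psi)(x). \tag{7.3}$$

Let $\gamma:[0,1]\to B$ be a geodesic from $x$ to $y\in U_r(x)$, and let $0<s<1$. Concavity gives
$$f(y)-f(x)\le\frac{f(\gamma_s)-f(x)}s+\frac{1-s}2\big(-Kf(x)+Cr\big)\mathsf d_B(x,y)^2. \tag{7.4}$$

Let $\mu_s$ be the image of $\mathcal H^d|_{U_r(x)}$ under $y\mapsto\gamma_s$. By the measure contraction property,
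$$\mu_s\le\mu_s':=(1+Cr^2)s^{-d}\,\mathcal H^d|_{U_{sr}(x)}.$$
Since $|f-f(x)|\le Csr$ on $U_{sr}(x)$,
$$\frac1s\int(f-f(x))\,d\mu_s\le\frac1s\int(f-f(x))\,d\mu_s'+Cr\big(\mu_s'(B)-\mathcal H^d(U_r(x))\big).$$
As $s\to0$, the first term on the right tends to $0$ by (7.2), and $\mu_s'(B)\to(1+Cr^2)\omega_dr^d$. Integrating (7.4) over $y$ therefore gives
$$\frac1{r^{d+2}}\int_{U_r(x)}(f-f(x))\le\frac{-Kf(x)}{2r^{d+2}}\int_{U_r(x)}\mathsf d_B(x,\cdot)^2+\frac Cr\Big|1-\frac{\mathcal H^d(U_r(x))}{\omega_dr^d}\Big|+Cr .$$

Multiply by $\psi(x)$ and integrate in $x$. By symmetry, the left side becomes
$$-\frac1{2r^{d+2}}\iint_{\mathsf d_B(x,y)<r}(f(y)-f(x))(\psi(y)-\psi(x)).$$
Let $r\to0$. By (7.1)–(7.3) and dominated convergence, $-\int\Gamma(f,\psi)\le-dK\int f\psi$. ∎

### Proof of Corollary C

Put $\kappa=(d-1)K+NK$. On $\Omega$,
$$f\Delta f+(N-1)|\nabla f|^2+\kappa f^2\le(N-1)\big(|\nabla f|^2+Kf^2\big)\le(N-1)K_F .$$
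So (b) holds.

Suppose $Z\neq\emptyset$. Then $K_F>0$. Otherwise $|\nabla f|\le\sqrt{|K|}\,f$, and (F2) together with Gronwall's lemma along geodesics would give $f\equiv0$.

If $N>1$, then $F$ is compact by (F2). If $N=1$, then $F$ is an unweighted interval or circle [KL], so $\lambda_1=\pi^2/(\operatorname{diam}F)^2\ge K_F$, which gives (1.2). In all cases Theorem B(i) applies.

In case 1, the bound on $\Delta f$ is Lemma 7.1. In case 2, $B$ and $B^\dagger$ are noncollapsed $\mathsf{RCD}((d-1)K,d)$ spaces [P, ZZ]. Near a point where $f>0$, the space $B^\dagger$ is locally the interior of $B$ or the double of $B$, so it has no boundary there. Apply Lemma 7.1 on $B^\dagger$ to the even extensions of $f$ and of the test function. ∎

For weighted bases the hypothesis on $\Delta f$ cannot be dropped. Take $B=([0,\infty),t^{d-1}dt)$ with $d>1$, $f(t)=t$ and $F=\mathbb S^N$. The other hypotheses hold with $K=0$ and $K_F=1$. But Theorem B(ii) would force $\operatorname{Ric}_F\ge N+d-2>N-1$, which is false.

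### Proof of Corollary D

Apply Theorem A with $d=1$ and $\kappa=NK$. Condition (a) is equivalent to $K$-concavity of $f$ [CM, Appendix A]. The singular part of $f''$ is then nonpositive, and $\Delta f$ is $f''$ minus the point masses $\partial f/\partial n$ at the boundary. So (1.1) says exactly that $\partial f/\partial n\ge0$ on $\partial B\cap\Omega$ and $k\ge k_*$.

It remains to see that these conditions imply (c). Let $z\in Z$. By concavity, $z$ is an endpoint of $B$. In the coordinate $t=\mathsf d_B(z,\cdot)$, we have $f'(t)\to c>0$ as $t\to0$, where $f'$ is the right derivative. Since $f''_{\rm ac}$ is integrable near $0$ and $f\le Ct$, the function $|ff''_{\rm ac}|$ is not essentially bounded away from zero on any interval $(0,\varepsilon)$. Hence $k_*\ge(N-1)c^2>0$, and $F$ is compact. This proves the equivalence.

Now suppose $K_F<0$. Then $K<0$ and $\mu:=\inf f>0$. Also $K_F=K\mu^2$ by [AB, Proposition 3.1]. Reflecting at boundary points and passing to the universal cover, we may regard $f$ as a $K$-concave function on $\mathbb R$.

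If $k_*<NK\mu^2$, there is $\delta>0$ such that $f''\le-\delta$, as a measure, on the open set $\{f<\mu+\delta\}$. For small $\varepsilon>0$, the function $f(t)+\varepsilon t^2$ attains its minimum in this set and is strictly concave near the minimum point. This is impossible, so $k_*\ge NK_F$. ∎

## References

[AB] S. Alexander, R. Bishop, Curvature bounds for warped products of metric spaces, *Geom. Funct. Anal.* 14 (2004).

[AGS1] L. Ambrosio, N. Gigli, G. Savaré, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below, *Invent. Math.* 195 (2014).

[AGS2] L. Ambrosio, N. Gigli, G. Savaré, Metric measure spaces with Riemannian Ricci curvature bounded from below, *Duke Math. J.* 163 (2014).

[AGS3] L. Ambrosio, N. Gigli, G. Savaré, Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds, *Ann. Probab.* 43 (2015).

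[AKS] T. Adamowicz, A. Kijowski, E. Soultanis, Asymptotically mean value harmonic functions in subriemannian and RCD settings, *J. Geom. Anal.* 33 (2023).

[AMS1] L. Ambrosio, A. Mondino, G. Savaré, On the Bakry–Émery condition, the gradient estimates and the local-to-global property of RCD\*(K,N) metric measure spaces, *J. Geom. Anal.* 26 (2016).

[AMS2] L. Ambrosio, A. Mondino, G. Savaré, Nonlinear diffusion equations and curvature conditions in metric measure spaces, *Mem. Amer. Math. Soc.* 262 (2019).

[BMS] E. Bruè, A. Mondino, D. Semola, The metric measure boundary of spaces with Ricci curvature bounded below, arXiv:2205.10609.

[BrS] E. Bruè, D. Semola, Constancy of the dimension for RCD(K,N) spaces via regularity of Lagrangian flows, *Comm. Pure Appl. Math.* 73 (2020).

[BS] K. Bacher, K.-T. Sturm, Ricci bounds for Euclidean and spherical cones, in *Singular Phenomena and Scaling in Mathematical Models*, Springer, 2014.

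[Ch] J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, *Geom. Funct. Anal.* 9 (1999).

[CKS] M. Calisti, C. Ketterer, C. Sämann, Generalized cones admitting a curvature-dimension condition, arXiv:2506.02723.

[CM] F. Cavalletti, E. Milman, The globalization theorem for the curvature-dimension condition, *Invent. Math.* 226 (2021).

[DG] G. De Philippis, N. Gigli, Non-collapsed spaces with Ricci curvature bounded from below, *J. Éc. polytech. Math.* 5 (2018).

[EKS] M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, *Invent. Math.* 201 (2015).

[G] N. Gigli, Nonsmooth differential geometry, *Mem. Amer. Math. Soc.* 251 (2018).

[GRS] N. Gigli, T. Rajala, K.-T. Sturm, Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below, *J. Geom. Anal.* 26 (2016).

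[H] B.-X. Han, Ricci tensor on RCD\*(K,N) spaces, *J. Geom. Anal.* 28 (2018); arXiv:1412.0441.

[K1] C. Ketterer, Ricci curvature bounds for warped products, *J. Funct. Anal.* 265 (2013); arXiv:1209.1325.

[K2] C. Ketterer, Cones over metric measure spaces and the maximal diameter theorem, *J. Math. Pures Appl.* 103 (2015).

[K3] C. Ketterer, Warped products over one-dimensional base spaces and the RCD condition, arXiv:2506.10809.

[KL] Y. Kitabeppu, S. Lakzian, Characterization of low dimensional RCD\*(K,N) spaces, *Anal. Geom. Metr. Spaces* 4 (2016).

[Li] Z. Li, The globalization theorem for CD(K,N) on locally finite spaces, *Ann. Mat. Pura Appl.* 203 (2024).

[MN] A. Mondino, A. Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds, *J. Eur. Math. Soc.* 21 (2019).

[P] A. Petrunin, Alexandrov meets Lott–Villani–Sturm, *Münster J. Math.* 4 (2011).

[R] T. Rajala, Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm, *J. Funct. Anal.* 263 (2012).

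[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.

[Sa] G. Savaré, Self-improvement of the Bakry–Émery condition and Wasserstein contraction of the heat flow in RCD(K,∞) metric measure spaces, *Discrete Contin. Dyn. Syst.* 34 (2014).

[St1] K.-T. Sturm, Analysis on local Dirichlet spaces II, *Osaka J. Math.* 32 (1995).

[St2] K.-T. Sturm, On the geometry of metric measure spaces II, *Acta Math.* 196 (2006).

[ZZ] H.-C. Zhang, X.-P. Zhu, Ricci curvature on Alexandrov spaces and rigidity theorems, *Comm. Anal. Geom.* 18 (2010).
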